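\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}

\begin{document}
\title{Vanishing of the Heat Smoothing Exponent near $L^{1}$\\
on the Hamming Cube and in Gauss Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\small Let $f$ be a real polynomial on the Hamming cube or on Gauss space, of any
dimension, whose Walsh or Hermite expansion contains only degrees at least $d$, and let
$\Delta$ be the number operator. An argument of Meyer gives
$\|\Delta f\|_{p}\geq c_{p}\sqrt{d}\,\|f\|_{p}$ for $2\leq p<\infty$. We prove that this
inequality does not extend to all $1<p<2$, and that no fixed positive power of $d$ can replace
the square root: the best exponent is $O(1/\log\frac{1}{p-1})$ as $p\downarrow1$. The reason is
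that an explicit eigenfunction of degree $6^{j}$ is close in $L^{p}$ to a polynomial containing
only degrees at least $D^{j}$, where $D$ is of order $(p-1)^{-1/4}$. We deduce corresponding
obstructions for the heat semigroup, for dimension-free Jackson inequalities, and for functions
with values in uniformly convex spaces.}
\end{abstract}

{\it Short title:} The Heat Smoothing Exponent near $L^{1}$

{\it 2020 AMS classification numbers:} 42C10; 41A17; 60E15; 46B07.

{\it Key words:} Heat smoothing; Tail spaces; Hermite ranks; Ornstein--Uhlenbeck operator;
Riesz products; Jackson inequalities.

\section{Introduction}

This paper concerns inequalities of the form
\begin{equation}\label{gap}
\|\Delta f\|_{p}\geq c\,d^{\beta}\,\|f\|_{p},\qquad f\in\T_{d},\quad d\geq1,
\end{equation}
with $c>0$ {\em independent of $d$ and of the dimension}. Here $\Delta$ is the Laplacian of the
Hamming cube or the Ornstein--Uhlenbeck operator. The tail space $\T_{d}$ consists of the real
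polynomials orthogonal to all polynomials of degree less than $d$. In Gauss space these are the
centered polynomials of Hermite rank at least $d$.

Such inequalities, for vector-valued functions, enter the construction of super-expanders by
Mendel and Naor \cite{MN}. For $2\leq p<\infty$, Meyer's Gaussian argument \cite{Meyer}, which
he credits to an idea of Silverstein, yields (\ref{gap}) with $\beta=1/2$. Its adaptation to
the cube is \cite[Lemma 5.4]{MN}. The heat smoothing conjecture \cite[Remark 5.5]{MN} predicts
$\beta=1$ for every $1<p<\infty$. Heilman, Mossel and Oleszkiewicz \cite{HMO} proved it for
$d=1$ and for functions with values in $\{-1,0,1\}$, and Eskenazis and Ivanisvili \cite{EI2}
obtained $\beta=1$ on the Gaussian line. For $2<p<\infty$, Cortooms \cite{Cor} has recently
obtained the conjectured bound on the cube up to a factor $\log^{2}d$; see the account in
\cite{HI}.

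Meyer's argument does not apply for $1<p<2$. In this range the known exponent on the cube is
\begin{equation}\label{lens}
\beta_{p}=\frac{2}{\pi}\arcsin\frac{2\sqrt{p-1}}{p},
\end{equation}
which Eskenazis and Ivanisvili \cite{EI} derived from complex hypercontractivity (see also
\cite{IN}). It tends to zero as $p\downarrow1$. In the other direction, Heilman and Ivanisvili
\cite{HI} have just shown that (\ref{gap}) fails with $\beta=1$ for every $1<p<2$, in both
settings. Their construction passes to a limit at each step and gives no upper bound on the
degrees that it produces, so it does not exclude any $\beta<1$. These results leave undecided
whether Meyer's exponent $1/2$, or at least some positive exponent, is valid for all $p>1$.

We answer this question in the negative. Theorem \ref{thm:eigen} exhibits eigenfunctions which
are close in $L^{p}$ to a tail space of much higher order than their degree. Theorem
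\ref{thm:gap} deduces that any exponent in (\ref{gap}) satisfies
\begin{equation}\label{rate}
\beta\leq\frac{4\log6+o(1)}{\log\frac{1}{p-1}},\qquad p\downarrow1.
\end{equation}
Thus the degeneration of (\ref{lens}) at $p=1$ cannot be avoided by any method. Theorem
\ref{thm:jackson} and Theorem \ref{thm:vector} are the consequences for polynomial
approximation and for vector-valued functions.

The proof alternates two operations on independent copies of a polynomial. A normalized sum
keeps the eigenvalue and multiplies the order of the approximating tail space by $D$, at the
price of a larger error. A product of six copies restores the error and multiplies the
eigenvalue by only $6$. The scheme of iterating a fixed gain, with normalized sums of
independent variables at each step, appears in \cite{HI}, and it resembles the composition of
dual polynomials in complexity theory; see, for example, \cite{Sherstov}. For the sum we
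integrate a Riesz product against a measure with prescribed moments. This classical device is
used by M\'ela \cite{Mela} and by Bourgain \cite{Bourgain}. The point here is that the gain
grows like a power of $1/(p-1)$ while the cost in eigenvalue is an absolute constant.

We do not determine the optimal exponent: near $p=1$ a gap remains between the order
$\sqrt{p-1}$ in (\ref{lens}) and the bound (\ref{rate}). Our numerical constants are far from
optimal, and the range $p>2$ is not addressed.

Section 2 fixes the notation and states an elementary lemma. The results are formulated in
Section 3 and proved in Section 4.

\section{Preliminaries}

\subsection{The number operator and its tail spaces}

Two settings are treated together. On the {\it cube}, the variables $x_{1},x_{2},\ldots$ are
independent uniform signs, and level $k$ is spanned by the products $\prod_{i\in A}x_{i}$ with
$|A|=k$. In {\it Gauss space}, the variables are independent standard Gaussians, and level $k$
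is spanned by the products of Hermite polynomials $\prod_{i}H_{\alpha_{i}}(x_{i})$ with
$\sum_{i}\alpha_{i}=k$. A polynomial is real, unless stated otherwise, and depends on a finite
but arbitrary number of variables. We write $\|f\|_{p}=(\E|f|^{p})^{1/p}$.

The operator $\Delta$ multiplies level $k$ by $k$. It is symmetric, and $P_{t}=e^{-t\Delta}$ is
a contraction on $L^{p}$ for all $p\geq1$ and $t\geq0$. Let $\T_{d}$ be the linear span of the
levels $k\geq d$, so that $\T_{0}$ is the space of all polynomials. Levels add when polynomials
in disjoint sets of variables are multiplied. Therefore
\begin{equation}\label{add}
f\in\T_{d},\ g\in\T_{d'}\ \textup{in disjoint sets of variables}
\quad\Longrightarrow\quad fg\in\T_{d+d'},\qquad d,d'\geq0.
\end{equation}
By {\it independent copies} of a polynomial, or of a tuple of polynomials, we mean copies
written in pairwise disjoint blocks of variables.

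\subsection{Eigenfunctions close to a tail space}

Throughout the paper $D\geq2$ is an integer, and
\begin{equation}\label{parameters}
K=55D,\qquad p_{D}=1+K^{-4},\qquad \gamma_{D}=\frac{\log6}{\log D}.
\end{equation}
Our induction carries two properties of a polynomial $X$.

\medskip
\noindent{\bf Condition A$(\lambda)$.} The number $\lambda$ is a positive integer, and
\[
\Delta X=\lambda X,\qquad \E X^{2}=1,\qquad \E X^{4}\leq4^{6}.
\]

\noindent{\bf Condition B$(d)$.} There are polynomials $T$ and $S$ such that
\[
X=T+S,\qquad T\in\T_{d},\qquad \|S\|_{p_{D}}\leq K^{-6}.
\]

Condition A$(\lambda)$ implies $\E X=0$. By H\"older's inequality
$\|X\|_{2}^{3}\leq\|X\|_{1}\|X\|_{4}^{2}$, it also implies
\begin{equation}\label{lower}
\|X\|_{p}\geq\|X\|_{1}\geq\frac{1}{64},\qquad p\geq1.
\end{equation}
Since $K\geq110$, the error $S$ in Condition B$(d)$ is then much smaller than $X$ in
$L^{p_{D}}$. When $d>\lambda$ this cannot happen in $L^{2}$, where $X$ is orthogonal to $T$.

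The first part of the next lemma is the only place where the closeness of the exponent to $1$
is exploited. The lemma is proved in the Appendix.

\begin{Lemma}\label{lem}
\textup{(a)} Let $1\leq p\leq2$, and let $X$ be a real random variable with $\E X=0$,
$\E X^{2}=1$ and $\E X^{4}\leq B$. Then
\[
\|1+sX\|_{p}\leq1+2(p-1)s^{2}+36Bs^{4},\qquad s\in\mathbb{R}.
\]
\textup{(b)} For every $\sigma>0$ and every integer $D\geq2$ there is a real signed measure
$\mu$ on $[-\sigma,\sigma]$, of total variation at most $D/\sigma$, such that
\[
\int s\,\mu(ds)=1,\qquad \int s^{k}\mu(ds)=0\quad\textup{for}\ 0\leq k<D,\ k\neq1.
\]
\end{Lemma}

\section{Main results}

Theorems \ref{thm:eigen}, \ref{thm:gap} and \ref{thm:jackson} hold both on the cube and in Gauss
space. In each of them $D\geq2$ is arbitrary, and $K$, $p_{D}$, $\gamma_{D}$ are given by
(\ref{parameters}).

\subsection{Slow decay on tail spaces}

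Put $X_{0}=x_{1}$, and define recursively
\begin{equation}\label{recursion}
X_{j+1}=\prod_{b=1}^{6}\Big(\frac{1}{\sqrt{M}}\sum_{a=1}^{M}X_{j}^{(a,b)}\Big),
\qquad M=K^{8},
\end{equation}
where the $X_{j}^{(a,b)}$ are independent copies of $X_{j}$. Thus $X_{j}$ is a multilinear
homogeneous polynomial of degree $6^{j}$ in $(6M)^{j}$ variables.

\begin{Theorem}\label{thm:eigen}
For every $j\geq0$, the polynomial $X_{j}$ satisfies Conditions \textup{A}$(6^{j})$ and
\textup{B}$(D^{j})$. In particular, $\Delta X_{j}=6^{j}X_{j}$, and there is
$T_{j}\in\T_{D^{j}}$ such that
\begin{equation}\label{relative}
\|X_{j}-T_{j}\|_{p}\leq64K^{-6}\|X_{j}\|_{p},\qquad 1\leq p\leq p_{D}.
\end{equation}
\end{Theorem}

The tail function $T_{j}$ inherits the slow decay of $X_{j}$ under the semigroup. This gives our
principal result.

\begin{Theorem}\label{thm:gap}
For every $d\geq1$ there are nonzero $f,T\in\T_{d}$ such that, simultaneously for all
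$1\leq p\leq p_{D}$,
\begin{equation}\label{generator}
\|\Delta f\|_{p}\leq12\,d^{\gamma_{D}}\|f\|_{p}
\end{equation}
and
\begin{equation}\label{semigroup}
\|P_{t}T\|_{p}\geq\frac12\|T\|_{p},\qquad 0\leq t\leq\frac{1}{12}\,d^{-\gamma_{D}}.
\end{equation}
Consequently, if $1<p\leq1+110^{-4}$ and \textup{(\ref{gap})} holds with some $c>0$, then
\begin{equation}\label{exponent}
\beta\leq\frac{\log6}{\log\big\lfloor(p-1)^{-1/4}/55\big\rfloor}.
\end{equation}
\end{Theorem}

{\bf Remark.} The bound (\ref{exponent}) implies (\ref{rate}). Since $\gamma_{37}<1/2$, Meyer's
inequality $\|\Delta f\|_{p}\geq c_{p}\sqrt{d}\,\|f\|_{p}$ is false for $1<p\leq p_{37}$. By
(\ref{semigroup}), so is the semigroup estimate
\[
\|P_{t}f\|_{p}\leq C_{p}\exp\big(-c_{p}d\min\{t,t^{2}\}\big)\|f\|_{p},\qquad f\in\T_{d},
\]
from which that inequality is derived when $p\geq2$. More generally, with $t^{2}$ replaced by
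$t^{a}$, $a\geq1$, the estimate fails for $1<p\leq p_{D}$ as soon as $a\gamma_{D}<1$.

\subsection{Polynomial approximation and vector-valued functions}

In $L^{2}$, a function $g$ is approximated by polynomials of degree less than $d$ with error at
most $\|\Delta g\|_{2}/d$. The dual form of Theorem \ref{thm:gap} says that in $L^{q}$, for
large $q$, the dimension-free rate is no better than $d^{-C/\log q}$, with $C$ an absolute
constant.

\begin{Theorem}\label{thm:jackson}
Let $1+K^{4}\leq q<\infty$. For every $d\geq1$ there is a nonconstant polynomial $g$ such that
\[
\inf_{\deg h<d}\|g-h\|_{q}\geq\frac{1}{48}\,d^{-\gamma_{D}}\|\Delta g\|_{q}.
\]
\end{Theorem}

For a function on the cube with values in a Banach space, the operator $\Delta$ and the tail
condition are defined through the Walsh expansion, as in the scalar case.

\begin{Theorem}\label{thm:vector}
For every $\delta>0$ there is $r\in(1,2)$ with the following property. For every $d\geq1$ there
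are an integer $n$ and a nonzero function $F:\{-1,1\}^{n}\to\ell_{r}$, whose Walsh coefficients
of degree less than $d$ vanish, such that
\[
\|\Delta F\|_{L^{p}(\ell_{r})}\leq12\,d^{\delta}\|F\|_{L^{p}(\ell_{r})},
\qquad 1\leq p\leq\infty.
\]
\end{Theorem}

{\bf Remark.} Mendel and Naor \cite[Theorem 5.10]{MN} prove (\ref{gap}) for $1<p<\infty$ and
functions with values in a $K$-convex space, with a positive exponent depending on $p$ and on
the $K$-convexity constant. Theorem \ref{thm:vector} shows that the exponent must depend on the
space, even for $p=2$ and even among the uniformly convex spaces $\ell_{r}$, $1<r<2$.

\section{Proofs of Theorems}

The construction rests on the expansion of a Riesz product. If $T^{(1)},\ldots,T^{(M)}$ are
independent copies of $T\in\T_{d}$, then by (\ref{add})
\begin{equation}\label{riesz}
\prod_{a=1}^{M}\big(1+sT^{(a)}\big)=\sum_{k=0}^{M}s^{k}e_{k},\qquad
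e_{k}=\sum_{a_{1}<\cdots<a_{k}}T^{(a_{1})}\cdots T^{(a_{k})}\in\T_{kd}.
\end{equation}
By independence,
\begin{equation}\label{riesznorm}
\Big\|\prod_{a=1}^{M}\big(1+sT^{(a)}\big)\Big\|_{p}=\|1+sT\|_{p}^{M}.
\end{equation}
For $p$ close to $1$ this norm stays bounded for $|s|$ much larger than $M^{-1/2}$. We will use
this to represent $M^{-1/2}e_{1}$, modulo $\T_{Dd}$, by a polynomial of small norm.

\bigskip

\noindent{\bf Proof of Theorem \ref{thm:eigen}.}

\noindent In this proof $p=p_{D}$. The polynomial $X_{0}=x_{1}$ has fourth moment $1$ or $3$,
so it satisfies A$(1)$. It satisfies B$(1)$ with $S=0$.

Suppose that $X=T+S$ satisfies A$(\lambda)$ and B$(d)$. Let $(X^{(a)},T^{(a)},S^{(a)})$,
$1\leq a\leq M$, be independent copies of $(X,T,S)$, and put
\[
L=\frac{1}{\sqrt{M}}\sum_{a=1}^{M}X^{(a)},\qquad X'=\prod_{b=1}^{6}L^{(b)},
\]
where the $L^{(b)}$ are independent copies of $L$. We will check three statements:
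\[
\left\{\begin{array}{l}
\textup{(i)}\ \ X'\ \textup{satisfies A}(6\lambda);\\[2pt]
\textup{(ii)}\ \ L=V+W\ \textup{for polynomials}\ V\in\T_{Dd}\ \textup{and}\ W\
\textup{with}\ \|W\|_{p}\leq K^{-1};\\[2pt]
\textup{(iii)}\ \ X'\ \textup{satisfies B}(Dd).
\end{array}\right.
\]
The first assertion of the theorem follows from (i) and (iii) by induction on $j$. The bound
(\ref{relative}) then follows from (\ref{lower}) and the monotonicity of the $L^{p}$ norms.

\medskip
\noindent{\it Proof of (i):} The polynomial $L$ belongs to level $\lambda$, so $X'$ belongs to
level $6\lambda$. The $X^{(a)}$ are independent and centered, and $M\geq4^{6}$. Hence
\[
\E L^{2}=1,\qquad \E L^{4}=3+\frac{\E X^{4}-3}{M}\leq4.
\]
By independence, $\E(X')^{2}=1$ and $\E(X')^{4}\leq4^{6}$.

\medskip
\noindent{\it Proof of (ii):} Set $\sigma=1/(20K^{2})$, and recall that $M=K^{8}$ and
$p-1=K^{-4}$. For $|s|\leq\sigma$, the triangle inequality and Lemma \ref{lem}(a) give
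\begin{align*}
\|1+sT\|_{p}
&\leq\|1+sX\|_{p}+\sigma\|S\|_{p}\\
&\leq1+2K^{-4}\sigma^{2}+36\cdot4^{6}\sigma^{4}+\sigma K^{-6}\\
&=1+\Big(\frac{1}{200}+\frac{147456}{160000}+\frac{1}{20}\Big)K^{-8}
\leq1+\frac{1}{M}.
\end{align*}
By (\ref{riesznorm}), the Riesz product therefore has $L^{p}$ norm at most $e$ for every
$s\in[-\sigma,\sigma]$. Let $\mu$ be the measure of Lemma \ref{lem}(b), and define the
polynomial
\[
U=\frac{1}{\sqrt{M}}\int\prod_{a=1}^{M}\big(1+sT^{(a)}\big)\,\mu(ds).
\]
Minkowski's inequality yields
\begin{equation}\label{Ubound}
\|U\|_{p}\leq\frac{eD}{\sigma\sqrt{M}}=\frac{20eD}{K^{2}}.
\end{equation}
On the other hand, write $m_{k}=\int s^{k}\mu(ds)$. By (\ref{riesz}) and the moment conditions
on $\mu$,
\[
U=\frac{1}{\sqrt{M}}\sum_{a=1}^{M}T^{(a)}+\frac{1}{\sqrt{M}}\sum_{k=D}^{M}m_{k}e_{k}.
\]
Thus $L=V+W$, where
\[
V=-\frac{1}{\sqrt{M}}\sum_{k=D}^{M}m_{k}e_{k}\in\T_{Dd},\qquad
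W=U+\frac{1}{\sqrt{M}}\sum_{a=1}^{M}S^{(a)}.
\]
Finally, by (\ref{Ubound}), and since $20e<54.5$ and $D\geq2$,
\[
\|W\|_{p}\leq\frac{20eD}{K^{2}}+\sqrt{M}\,K^{-6}=\frac{20eD+1}{K^{2}}
\leq\frac{55D}{K^{2}}=\frac{1}{K}.
\]

\medskip
\noindent{\it Proof of (iii):} Let $(L^{(b)},V^{(b)},W^{(b)})$, $1\leq b\leq6$, be independent
copies of $(L,V,W)$, and put
\[
S'=\prod_{b=1}^{6}W^{(b)},\qquad
T'=X'-S'=\sum_{\emptyset\neq J\subseteq\{1,\ldots,6\}}\ \prod_{b\in J}V^{(b)}
\prod_{b\notin J}W^{(b)}.
\]
Each term of the last sum is the product of some $V^{(b)}\in\T_{Dd}$ with a polynomial in other
variables. Hence $T'\in\T_{Dd}$ by (\ref{add}). By independence and (ii),
$\|S'\|_{p}=\|W\|_{p}^{6}\leq K^{-6}$. \qed

\bigskip

\noindent{\bf Proof of Theorem \ref{thm:gap}.}

\noindent Let $j=\lceil\log d/\log D\rceil$ and $\lambda=6^{j}$. Then
\begin{equation}\label{lambda}
D^{j}\geq d,\qquad \lambda\leq6\,d^{\gamma_{D}}.
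\end{equation}
Write $X=X_{j}$, $T=T_{j}\in\T_{d}$ and $S=X-T$. By (\ref{relative}),
\begin{equation}\label{small}
\|S\|_{p}\leq\frac{1}{100}\|X\|_{p},\qquad 1\leq p\leq p_{D}.
\end{equation}
In particular $T\neq0$. For $t$ as in (\ref{semigroup}) we have $t\lambda\leq1/2$. Since
$P_{t}X=e^{-t\lambda}X$ and $P_{t}$ is a contraction,
\[
\|P_{t}T\|_{p}\geq e^{-1/2}\|X\|_{p}-\|S\|_{p}\geq0.59\,\|X\|_{p}\geq\frac12\|T\|_{p}.
\]
This is (\ref{semigroup}).

Next, put $\kappa=1-e^{-1}$ and
\[
f=\lambda\int_{0}^{1/\lambda}P_{t}T\,dt\in\T_{d}.
\]
Then
\[
f=\kappa X-\lambda\int_{0}^{1/\lambda}P_{t}S\,dt,\qquad
\Delta f=\lambda\big(T-P_{1/\lambda}T\big)=\lambda\big(\kappa X-S+P_{1/\lambda}S\big).
\]
By (\ref{small}),
\[
\|f\|_{p}\geq(\kappa-0.01)\|X\|_{p}>0,\qquad
\|\Delta f\|_{p}\leq\lambda(\kappa+0.02)\|X\|_{p}\leq2\lambda\|f\|_{p}.
\]
Together with (\ref{lambda}), this gives (\ref{generator}).

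For the last assertion take $D=\lfloor(p-1)^{-1/4}/55\rfloor$. Then $D\geq2$ and $p\leq p_{D}$.
Comparing (\ref{gap}) with (\ref{generator}), we obtain $c\,d^{\beta}\leq12\,d^{\gamma_{D}}$
for all $d$, and so $\beta\leq\gamma_{D}$. \qed

\bigskip

\noindent{\bf Proof of Theorem \ref{thm:jackson}.}

\noindent We use the duality between tail spaces and polynomial approximation, as in
\cite{EI2}. The conjugate exponent $p=q/(q-1)$ satisfies $1<p\leq p_{D}$. Let $f\in\T_{d}$ be
given by Theorem \ref{thm:gap}. Polynomials are dense in $L^{q}$ in both settings, so there is
a polynomial $u$ with
\[
\|u\|_{q}=1,\qquad \E[fu]\geq\frac12\|f\|_{p}.
\]
Let $g$ be the centered polynomial with $\Delta g=u-\E u$. Then $\|\Delta g\|_{q}\leq2$. If
$\deg h<d$, then $\Delta f\in\T_{d}$ is orthogonal to $h$. Since $\E f=0$, it follows that
\[
\frac12\|f\|_{p}\leq\E[f\,\Delta g]=\E[(\Delta f)(g-h)]
\leq12\,d^{\gamma_{D}}\|f\|_{p}\,\|g-h\|_{q}.
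\]
Thus $g$ is nonconstant, and
\[
\|g-h\|_{q}\geq\frac{1}{24}\,d^{-\gamma_{D}}\geq\frac{1}{48}\,d^{-\gamma_{D}}\|\Delta g\|_{q}
\]
for every such $h$. \qed

\bigskip

\noindent{\bf Proof of Theorem \ref{thm:vector}.}

\noindent Choose $D$ with $\gamma_{D}\leq\delta$, and let $r=p_{D}$. Let $f\in\T_{d}$ be the
function on $\{-1,1\}^{n}$ given by Theorem \ref{thm:gap}. The space $L^{r}(\{-1,1\}^{n})$ is
isometric to a subspace of $\ell_{r}$. Define a function with values in this space by
\[
F(x)(y)=f(x_{1}y_{1},\ldots,x_{n}y_{n}).
\]
The Walsh coefficient of $F$ at a set $A$ is the function
$y\mapsto\widehat{f}(A)\prod_{i\in A}y_{i}$, which vanishes for $|A|<d$. The same formula shows
that $(\Delta F)(x)(y)=(\Delta f)(x_{1}y_{1},\ldots,x_{n}y_{n})$. Hence, for every $x$,
\[
\|F(x)\|=\|f\|_{r},\qquad \|(\Delta F)(x)\|=\|\Delta f\|_{r},
\]
and the assertion follows from (\ref{generator}). \qed

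\bigskip

\noindent{\bf Appendix: Proof of Lemma \ref{lem}.}

\medskip
\noindent(a) We claim that, for $1\leq p\leq2$,
\begin{equation}\label{pointwise}
|1+u|^{p}\leq1+pu+2(p-1)u^{2}+36u^{4},\qquad u\in\mathbb{R}.
\end{equation}

\noindent{\it Case 1: $|u|\leq1/2$.} On $[-1/2,1/2]$ the second derivative of $(1+u)^{p}$ is
$p(p-1)(1+u)^{p-2}\leq4(p-1)$, and (\ref{pointwise}) follows from Taylor's formula.

\smallskip
\noindent{\it Case 2: $|u|>1/2$.} Here $|u|\leq8u^{4}$ and $u^{2}\leq4u^{4}$, so
\[
|1+u|^{p}-1-pu\leq(1+|u|)^{2}-1+2|u|=4|u|+u^{2}\leq36u^{4}.
\]

Taking $u=sX$ in (\ref{pointwise}) and integrating, we obtain
\[
\E|1+sX|^{p}\leq1+2(p-1)s^{2}+36Bs^{4}.
\]
The right side is at least $1$, so it also bounds the $p$-th root of the left side.

\medskip
\noindent(b) Bernstein's inequality (see, for example, \cite[Chapter 5]{BE}) states that a real
polynomial $h$ of degree at most $m$ satisfies
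\[
|h'(x)|\leq\frac{m}{\sqrt{1-x^{2}}}\,\max_{[-1,1]}|h|,\qquad |x|<1.
\]
After rescaling, the functional $h\mapsto h'(0)$ has norm at most $D/\sigma$ on the subspace of
$C([-\sigma,\sigma])$ formed by the polynomials of degree less than $D$. By the Hahn--Banach and
Riesz representation theorems, it is given by integration against a real signed measure $\mu$
of total variation at most $D/\sigma$. Taking $h(s)=s^{k}$ for $0\leq k<D$ gives the required
moments. \qed

\end{document}
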